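\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[small]{titlesec}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\title{Binding Agreements in Large Markets:\\
Stability and Strategy-Proofness\\ With Arbitrary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The agreeable core of Doe (2024) consists of the matches that no coalition can renegotiate while honoring its prior agreements.
Two obstacles limit its use.
Existence was established for one-to-one markets, and even there no mechanism that selects it is strategy-proof for workers.
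I show that both obstacles vanish in large markets.
Fix finitely many types of contracts and of initial agreements, and allow arbitrary preferences, including complementarities.
There is a random mechanism that is always feasible and individually rational, is exactly strategy-proof for one designated member of each group of bound agents, and reaches the agreeable core up to a vanishing fraction of exceptional agents.
In one-to-one markets it is strategy-proof for all workers, and no coalition of any size can benefit more than a vanishing fraction of the market.
The proof rests on a new price equilibrium in which agents are credited with a small share of their partners' charges.
\end{abstract}

\section{Introduction}

Many people enter a clearinghouse already under contract.
A teacher who asks for a transfer has a post, a resident may have accepted an early offer, and an athlete has a team.
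The designer must honor these contracts.
She would also like an outcome that no group wants to renegotiate, and she would like participants to report their preferences truthfully.

\citet{doe} gives the second goal a precise form.
A coalition is \emph{agreeable} if it contains the contractual partners of each of its members.
The \emph{agreeable core} consists of the individually rational matches that no such coalition can block.
Doe proves that it is nonempty in one-to-one markets, using a combination of Deferred Acceptance and Top Trading Cycles called the Propose-Exchange algorithm (PE).

His analysis leaves two problems.
The first is scope.
Firms care about sets of workers and couples care about pairs of jobs, and Doe leaves open how far the theory extends to preferences over sets.
With unrestricted preferences, cores can be empty even if nobody is under contract.
The second is incentives.
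Doe proves that every mechanism that selects from the agreeable core can be manipulated by a worker.
Market size alone does not rescue the PE: I give arbitrarily large markets in which a third of the workers gain by truncating their lists.

This paper solves both problems for large markets.
Call a maximal group of agents connected by initial agreements a \emph{unit}, and designate one member of each unit as its \emph{lead}.
I fix finitely many types of units and contracts, let the number $n$ of units grow, and place no restriction on how agents rank bundles of contracts.
The model includes many-to-one and many-to-many markets, couples, roommates, and multilateral contracts.
There is a constant $c>0$ for which the following hold.

First, every market has an individually rational match and a set of $O(n^{1-c})$ exceptional units such that no agreeable coalition of the remaining units blocks the match (Theorem~\ref{thm:exist}).

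Second, the same guarantee is met in expectation by a mechanism in which truthful reporting is a dominant strategy for every lead (Theorem~\ref{thm:sp}).
This is the main result.
The mechanism uses no prior and no money, and it changes no capacities.
Feasibility, individual rationality, and strategy-proofness hold for every realization of its lottery.
The restriction to one lead per unit cannot be removed (Proposition~\ref{pro:two}).

Third, in one-to-one markets every worker can be a lead, and the guarantee is stronger.
No agreeable coalition, with or without the exceptional units, can make more than $O(n^{1-c})$ agents better off (Corollary~\ref{cor:one}).
Thus strategy-proofness, which Doe shows to be incompatible with the agreeable core, costs only a vanishing fraction of the market.

The classical theory of large games does not deliver these results.
It rules out coalitions in which \emph{every} member gains.
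The agreeable core also rules out coalitions in which a few members gain and the rest are bystanders, who keep their proposed contracts and are present because their consent is needed.
A blocking coalition may contain any number of bystanders, and without money the gainers have nothing to share with them.

The new idea is to let gains reach the bystanders through artificial prices.
Each unit is credited with a small fraction of the charges paid by its trading partners.
A unit that gains from a renegotiation must be moving to an option it could not afford.
Its partners' credits therefore rise, then their partners' credits, and so on through the coalition.
A block with bystanders thereby becomes strictly attractive to everyone in it, and an equilibrium can exclude it.
The prices are anonymous, which is what makes a strategy-proof implementation possible.

Section~\ref{sec:examples} illustrates the two difficulties and Section~\ref{sec:model} sets out the model.
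Section~\ref{sec:exist} proves existence, and Section~\ref{sec:incentives} constructs the mechanism.
Section~\ref{sec:conclusion} discusses limitations, applications, and earlier work.

\section{Two Motivating Examples}\label{sec:examples}

Both examples are one-to-one markets with $\ell$ copies of each agent.
For each agent I list, best first, the partners he or she prefers to the initial situation.
A bound agent prefers the initial partner to being single, and partners of any other class are worse than being single.

\begin{example}[Bystanders]\label{ex:by}
Worker $w_i$ is bound to firm $f_i$ for $i=1,\dots,4$.
\[
\begin{array}{c|c|c|c}
w_1&w_2&w_3&w_4\\\hline\hline
f_2&f_3&f_1&f_1\\
&&f_4&
\end{array}
\qquad\qquad
\begin{array}{c|c|c|c}
f_1&f_2&f_3&f_4\\\hline\hline
w_3&w_1&w_2&w_3\\
w_4&&&
\end{array}
\]
In the \emph{long trade}, workers $w_1,w_2,w_3,w_4$ move to $f_2,f_3,f_4,f_1$.
Every pair then has a member with a first choice, so no agreeable coalition can make all of its members better off.
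Yet the first three pairs block through the \emph{short trade}, in which $w_3$ moves to $f_1$ and the fourth pair is dropped.
Only $w_3$ and $f_1$ gain, and the second pair is a bystander.
If all copies make the long trade, there are $\ell$ disjoint blocking coalitions.
\end{example}

Suppose that prices supported the long trade.
Then pairs 1 and 3 could not afford their places in the short trade, so those places would carry higher charges than the ones they hold.
If pair 2 is credited with a share of its partners' charges, it too strictly favors the short trade.
Section~\ref{sec:exist} builds an equilibrium on this observation.

\begin{example}[Truncation]\label{ex:pe}
Worker $a$ is bound to firm $A$ and worker $b$ to firm $B$.
Worker $x$ and firm $Z$ are unattached.
\[
\begin{array}{c|c|c}
x&a&b\\\hline\hline
A&B&A\\
&Z&
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
A&B&Z\\\hline\hline
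x&a&a\\
b&&
\end{array}
\]
The PE first runs Deferred Acceptance with two changes.
A bound worker starts proposing only when his firm has an option she prefers to him, and a firm must permanently take back her own worker if he proposes to her.
The workers who end up at their initial firms then run Top Trading Cycles.
Each may point to his own firm or to a participating firm that prefers him to her initial worker.

Here the $x$ workers displace the $a$ workers, who end at $Z$.
An $a$ worker who omits $Z$ from his list instead returns to his own firm, trades it with a $b$ worker, and obtains his first choice.
This works for every $a$ worker and every $\ell$ (Proposition~\ref{pro:pe}).
\end{example}

\section{Model}\label{sec:model}

There is a finite set of contract \emph{forms}.
Each form has its own finite, nonempty set of \emph{roles}.
For example, a form may be employment of a worker of a given class by a firm of a given class on given terms, with one role for each side.
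A \emph{contract} has a form and a signatory for each role.
An agent's \emph{portfolio} is the multiset of roles he holds.\footnote{Contracts are individual objects, so two of them may have the same form and signatories. An agent may hold two roles of one contract if his feasible portfolios allow it. Neither occurs in a many-to-one market.}

There is also a finite set of \emph{unit types}.
A unit type consists of a finite ordered list of members, a finite set of feasible portfolios for each member, and a set of initial contracts among the members.
The initial contracts connect the members and give each a feasible portfolio.
The first member is the \emph{lead}.
An unattached agent, a bound pair, and a firm with its current employees are all examples.
The forms and unit types make up the \emph{environment}.
Constants, including those in $O(\cdot)$, depend only on the environment.

A \emph{market} consists of $n$ units of publicly known types and, for each agent, a complete and transitive preference over his feasible portfolios.
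Nothing else is assumed about preferences.
A \emph{match for} a set of units is a set of contracts, signed only by their members, that gives each member a feasible portfolio.
A \emph{match} is a match for all $n$ units.
The initial contracts form the match $\mu_0$.

\subsection{The Agreeable Core}

A coalition is agreeable when it is closed under the initial contracts, that is, when it is a union of units.
From now on a \emph{coalition} is a nonempty set of units.
An agent \emph{gains} from $\nu$ over $\mu$ if he strictly prefers his portfolio in $\nu$.
He \emph{consents} to $\nu$ over $\mu$ if he gains or holds exactly the same contracts in both.
Consent is transitive.

\begin{definition}
Match $\mu$ is \emph{individually rational} if every agent consents to $\mu$ over $\mu_0$.
Coalition $C$ \emph{blocks} $\mu$ through a match $\nu$ for $C$ if all agents in $C$ consent to $\nu$ over $\mu$ and at least one gains.
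The \emph{agreeable core} is the set of individually rational matches that no coalition blocks.
\end{definition}

A market in the sense of \citet{doe} is obtained by taking one form for each worker--firm pair.
His preferences are strict, so consent is the same as weak preference and the definitions agree.

In a large market some partners are interchangeable, and the definition does not let a coalition move an agent between them unless he gains.
Some such convention is unavoidable.
Without it, in a market with $\ell$ identical vacancies and $2\ell$ identical job seekers, all mutually acceptable, every match would have $\ell$ disjoint blocking pairs.

\subsection{Distance From the Agreeable Core}

The agreeable core can be empty, since the model contains the roommates problem of \citet{gs}.
I measure how close a match comes to it.

\begin{definition}
For an individually rational match $\mu$, let $k(\mu)$ be the smallest size of a set of units that intersects every coalition blocking $\mu$.
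\end{definition}

If these $k(\mu)$ units abstain from renegotiation, nobody else can renegotiate.
In particular, $k(\mu)=0$ exactly when $\mu$ is in the agreeable core.

Call the environment \emph{one-to-one} if every form has two roles and every feasible portfolio has at most one.
In that case $k(\mu)$ also limits the coalitions that include exceptional units.

\begin{proposition}\label{pro:one}
Consider a one-to-one environment with $R$ roles.
If a coalition blocks an individually rational match $\mu$ through $\nu$, then at most $4(R+1)\,k(\mu)$ agents gain.
\end{proposition}

The reason is that a long chain of improvements uses some form many times, so it can be cut into many short blocking cycles.

\section{A Proof of Existence: Rebate Equilibrium}\label{sec:exist}

Let $h$ be the number of pairs consisting of a partition of the roles of some form and a cell of that partition.
Put $c=\min\{1/9,\,1/(2h+2)\}$.

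\begin{theorem}\label{thm:exist}
Every market with $n$ units has an individually rational match $\mu$ with $k(\mu)=O(n^{1-c})$.
The match can be chosen so that the grand coalition does not block it.
\end{theorem}

I first describe the objects that are priced, then construct the prices, and then show that they prevent blocking.
Proofs not given in the text are in Appendix~\ref{app}.

Fix an integer $\Delta\ge1$ that bounds both the number of roles a unit can hold and the number of units with which it can share contracts.
Throughout,
\[
L=\lfloor\sqrt n\rfloor,\qquad \eta=\frac1n,\qquad \delta=\frac{\eta}{12\Delta}.
\]

\subsection{Plans and Deals}

A contract is \emph{new} if it is not in $\mu_0$.
A \emph{plan} for a unit type says which initial contracts are kept and which roles in new contracts each member takes, subject to feasibility of the portfolios.
Every match gives every unit a plan.
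The \emph{status quo} plan keeps everything and adds nothing.
Let $\Gamma$ be the finite set of all other plans, over all unit types.

A plan of a unit's type is \emph{acceptable} to a member if it leaves his contracts untouched or gives him a portfolio he strictly prefers to his initial one.
It is acceptable to the unit if it is acceptable to all members.
So a match is individually rational exactly when every unit's plan is acceptable.

A unit \emph{ranks} its acceptable plans lexicographically: by the lead's preference, then by the second member's, and so on.
Remaining ties are broken in a fixed order.
The status quo ranks last.
A unit's \emph{kind} is its type together with its members' preferences, and $\Theta$ is the finite set of kinds.

\begin{definition}
A \emph{deal} $D$ consists of a finite nonempty set of positions, a plan $\gamma_v\in\Gamma$ for each position $v$, a grouping of all the new roles in these plans into contracts, and a spanning tree on the positions.
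Each edge of the tree must join two positions that share one of these contracts.
\end{definition}

A deal can be carried out by any units of the right types.
Write $a_D(\gamma)$ for the number of positions with plan $\gamma$, and $w\sim v$ for adjacency in the tree.
Degrees in the tree are at most $\Delta$.
Let $\mathcal D$ be the finite set of deals with at most $L$ positions, up to isomorphism.

\subsection{Prices}

A price vector is $p\in[-1,3]^\Gamma$, and the status quo always has price $0$.
Given $p$, the \emph{charges} of a deal $D$ solve
\begin{equation}\label{eq:t}
t_D(v)=p(\gamma_v)+\delta\sum_{w\sim v}t_D(w).
\end{equation}
In words, the price of a position is its charge less a rebate on its neighbors' charges.
Since $\delta\Delta\le1/12$, the right side is a contraction in the maximum norm.
Hence the solution is unique and linear in $p$, and $|t_D(v)|\le 36/11<4$.
It follows that
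\begin{equation}\label{eq:close}
|t_D(v)-p(\gamma_v)|\le 4\delta\Delta=\eta/3 .
\end{equation}
The \emph{score} of the deal is $\sigma(D)=\min_v t_D(v)$.
Charges serve only to ration.
A positive score means that every position in the deal is being rationed, so more copies of it should form.

Each unit draws a \emph{ticket} $\tau$ uniformly from $[1,2]$.
It \emph{demands} its highest-ranked acceptable plan with price at most $\tau$.
Let $d_\theta(\gamma)$ be the probability that kind $\theta$ demands plan $\gamma$.
For acceptable $\gamma$, this is the length of the interval
\begin{equation}\label{eq:int}
\{\tau\in[1,2]: p(\gamma)\le\tau\text{, and }\tau<p(\gamma')\text{ for all }\gamma'\text{ ranked above }\gamma\}.
\end{equation}
It is therefore continuous in $p$.
For masses $g\in\mathbb R_+^\Theta$ with $\sum_\theta g_\theta\le1$, aggregate demand is $d(\gamma)=\sum_\theta g_\theta d_\theta(\gamma)$.

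\begin{definition}
A \emph{rebate equilibrium} for $g$ is a price vector $p$ together with weights $y\in\mathbb R_+^{\mathcal D}$ such that
\begin{enumerate}
\item $\sigma(D)\le0$ for all $D\in\mathcal D$, with equality if $y_D>0$; and
\item $\sum_D y_Da_D(\gamma)=d(\gamma)$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:eq}
For every $g$ there is a rebate equilibrium in which at most $|\Gamma|$ deals have positive weight.
\end{lemma}

The number of deals grows rapidly with $n$, but the number of prices and the number of deals in use do not.
This keeps rounding errors small.

\subsection{Blocking Coalitions}

Fix a rebate equilibrium.
A unit is \emph{content} with an acceptable plan $\gamma$ if every plan it ranks higher costs at least $p(\gamma)+\eta$.
By \eqref{eq:int},
\begin{equation}\label{eq:content}
d_\theta(\gamma)\ge\eta\quad\Longrightarrow\quad\text{kind $\theta$ is content with $\gamma$.}
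\end{equation}

A match $\mu$ is \emph{assembled} if it is individually rational and is obtained by carrying out disjoint copies of deals with positive weight, with all other units at the status quo.
The trees of these deals form a forest $T$ on the $n$ units, in which status quo units are isolated.
Let $t(v)$ be the charge of unit $v$, with $t(v)=0$ at the status quo.
Then $t\ge0$, and \eqref{eq:t} and \eqref{eq:close} hold at every unit.

Suppose that $C$ blocks $\mu$ through $\nu$.
A unit of $C$ is \emph{changed} if one of its members gains, and is a \emph{bystander} otherwise.
A bystander keeps all its contracts.
So each of its neighbors in $T$ belongs to $C$ and still shares a new contract with it.
The \emph{clusters} are the components of the graph on $C$ formed by the edges of $T$ that have a bystander as an endpoint.

A cluster consisting only of bystanders is a whole component of $T$, and it has no contract with anyone else.
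Deleting all such clusters leaves a block, which I call \emph{reduced}.

\begin{lemma}\label{lem:pos}
Consider a reduced block $(C,\nu)$ of an assembled match $\mu$ in which every changed unit is content with its plan in $\mu$.
Then every unit of $C$ has a plan in $\Gamma$ under $\nu$.
Moreover, let $D$ be any deal whose positions are the units of some of the clusters, with their plans under $\nu$, and whose tree contains all edges of those clusters.
Then $\sigma(D)>0$.
\end{lemma}

Here the rebates do their work.
The price rises by at least $\eta$ at each changed unit, and a positive share of the increase reaches every bystander.

\begin{proposition}\label{pro:hit}
Let $\mu$ be assembled, and let $X$ be the set of units that are not content with their plans.
\begin{enumerate}
\item[(a)] Every block by at most $L$ units has a changed unit in $X$.
\item[(b)] $k(\mu)\le|X|+O(n^{1-c})$.
\end{enumerate}
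\end{proposition}

Part (b) covers coalitions of every size, and it is the reason that rebates travel along a tree rather than along all contracts.
A forest can be broken into small pieces by deleting few vertices.
A coalition that avoids those vertices has small clusters, and a few of them can be recombined into a deal in $\mathcal D$.

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $n_\theta$ be the number of units of kind $\theta$, and apply Lemma~\ref{lem:eq} with $g_\theta=n_\theta/n$.
For each kind $\theta$ and each plan $\gamma$, including the status quo, earmark $\lfloor n_\theta d_\theta(\gamma)\rfloor$ units of kind $\theta$ for $\gamma$, using each unit at most once.
By \eqref{eq:content}, each is content with its earmarked plan.
At most $|\Theta|(|\Gamma|+1)$ units are not earmarked.
The number earmarked for $\gamma\in\Gamma$ lies between $nd(\gamma)-|\Theta|$ and $nd(\gamma)$.

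Create $\max\{\lfloor ny_D\rfloor-|\Theta|,0\}$ copies of each deal $D$.
A plan $\gamma$ that appears in these copies appears at most $nd(\gamma)-|\Theta|$ times, so earmarked units can fill all positions.
Leave the other units at the status quo.
Since at most $|\Gamma|$ deals have positive weight, at most $|\Gamma|(|\Theta|+1)L$ earmarked units fail to receive their earmarked plans.
The match is assembled and $|X|=O(\sqrt n)$, so Proposition~\ref{pro:hit} gives the bound.

If the grand coalition blocks $\mu$ through $\mu'$, replace $\mu$ by $\mu'$.
By transitivity of consent, $\mu'$ is individually rational and every coalition that blocks $\mu'$ also blocks $\mu$.
Thus $k(\mu')\le k(\mu)$.
There are finitely many portfolios, so this can happen only finitely often.
\end{proof}

\section{Incentives}\label{sec:incentives}

A \emph{mechanism} maps reported preferences and the outcome of a lottery to a match.
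It is \emph{individually rational} if the match is always individually rational for the reports.
It is \emph{strategy-proof} for an agent if, for every outcome of the lottery and all reports of the other agents, no report gives him a portfolio he strictly prefers to the one he gets by reporting truthfully.

\begin{theorem}\label{thm:sp}
In every environment there is an individually rational mechanism that is strategy-proof for every lead and whose match $\mu$ satisfies $\E[k(\mu)]=O(n^{1-c})$, uniformly over markets with $n$ units.
\end{theorem}

In a one-to-one market of workers and firms, each unit contains at most one worker.
Making him the lead and applying Proposition~\ref{pro:one} gives the following.

\begin{corollary}\label{cor:one}
In a one-to-one environment of workers and firms, there is an individually rational mechanism that is strategy-proof for all workers and all unattached firms, and under which the largest number of agents who gain in any block has expectation $O(n^{1-c})$.
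\end{corollary}

The corollary includes blocks by the grand coalition, so it is also an efficiency guarantee.

\subsection{The Rebate Mechanism}

Two things could give a lead a reason to lie.
His report could affect the prices he faces, and the deal he chooses could fail for lack of partners.
I remove the first by computing prices from a sample.
I remove the second by recruiting replacements before any position is offered.

Let
\[
\alpha=n^{-1/9},\qquad m=\lfloor n^{2/3}\rfloor,\qquad r=\lfloor n^{8/9}\rfloor .
\]
If $m+r>n$ or $\Gamma$ is empty, return $\mu_0$.
Otherwise draw a uniformly random order of the units, a ticket for each unit, and a uniformly random \emph{offer} from $\Gamma$ for each unit, all independently.

\medskip\noindent\textbf{The Sample stage.}
The first $m$ units are the sample.
Let $\hat f_\theta$ be the fraction of them that report kind $\theta$.
Put $g_\theta=\hat f_\theta$ if $\hat f_\theta\ge\alpha$, and $g_\theta=0$ otherwise.
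By a fixed rule, select an equilibrium $(p,y)$ for $g$ as in Lemma~\ref{lem:eq}.
Define
\[
q(\gamma)=\sum_D\lfloor my_D\rfloor\,a_D(\gamma).
\]

\noindent\textbf{The Reserve stage.}
The next $r$ units are the reserve.
A reserve unit becomes a \emph{volunteer} for its offer if the offer is a plan of its type and is acceptable to it.

\medskip\noindent\textbf{The Choice stage.}
Divide the remaining units into consecutive batches of $m$, with fewer than $m$ left over.
Process the batches in order.
A batch \emph{opens} if, for each $\gamma\in\Gamma$, at least $q(\gamma)$ volunteers for $\gamma$ are still unused.
If it opens:
\begin{enumerate}
\item Create $\lfloor my_D\rfloor$ copies of each deal $D$.
\item In order, each unit in the batch takes its highest-ranked acceptable plan among the status quo and the plans that cost at most its ticket and have a vacant position.
\item Fill each remaining position with the first unused volunteer for its plan, and carry out the deals.
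\end{enumerate}
Every unit that is not placed in a deal keeps the status quo.

\begin{lemma}\label{lem:sp}
The mechanism is individually rational and is strategy-proof for every lead.
Whenever the three stages are run, its match is assembled from $(p,y)$.
\end{lemma}

\begin{lemma}\label{lem:few}
Under truthful reports, the expected number of units that are not content with their plans is $O(n^{8/9})$.
\end{lemma}

Rare kinds are dropped from the sample so that every position on offer has many volunteers.
Units of rare kinds can still choose positions.
In doing so they may crowd out others, but they do not cause vacancies.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Lemma~\ref{lem:sp} gives individual rationality and strategy-proofness.
Proposition~\ref{pro:hit} holds for an equilibrium for any $g$, whether or not $g$ is the distribution of kinds in the market.
Together with Lemma~\ref{lem:few}, it gives $\E[k(\mu)]=O(n^{8/9})+O(n^{1-c})=O(n^{1-c})$.
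If the stages are not run, then either $n$ is bounded or no block is possible.
\end{proof}

\subsection{Limits}

The bound in Theorem~\ref{thm:sp} cannot be replaced by zero.
\citet[Proposition~4]{doe} shows that no mechanism for one-to-one markets is strategy-proof for workers and always selects from the agreeable core.
Nor does the PE become truthful as the market grows.

\begin{proposition}\label{pro:pe}
In Example~\ref{ex:pe}, break ties among copies in any way that puts an agent's own partner first among the copies of that partner.
For every $\ell$, each $a$ worker obtains a $Z$ firm under the PE, and obtains a $B$ firm if he alone declares the $Z$ firms unacceptable.
\end{proposition}

Finally, the theorem cannot be extended to both parties to an agreement.

\begin{proposition}\label{pro:two}
There is a one-to-one environment with the following property.
For every $n$ and every individually rational mechanism that is strategy-proof for all agents, some market with $n$ units has $\E[k(\mu)]\ge n/12$.
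\end{proposition}

\section{Conclusion}\label{sec:conclusion}

In a large market, a designer can honor every prior agreement, give one member of each unit a dominant strategy, and leave almost no room for renegotiation.
No assumption of substitutability is needed.

\subsection{Future Directions}

The results are asymptotic.
They require a fixed environment, so units have bounded size and agents distinguish only finitely many classes of partners.
The constants are large, the exponent is not optimized, and I do not give a polynomial-time algorithm for the equilibrium.
The mechanism therefore establishes what is possible, and a practical version remains to be found.

Outside one-to-one environments, I do not bound the number of agents who could gain in a large coalition that includes exceptional units.
In particular, I do not claim that the mechanism of Theorem~\ref{thm:sp} is approximately efficient there.
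Whether the guarantee of Corollary~\ref{cor:one} can be met in every environment is open.

\subsection{Applications}

In teacher reassignment and in admissions with early offers, it is common to treat each seat as a separate firm.
Corollary~\ref{cor:one} applies when there are many seats of each class and schools rank applicants by finitely many priority classes.
It gives every applicant a dominant strategy while protecting both sides of each existing agreement.

Theorems~\ref{thm:exist} and~\ref{thm:sp} also cover a firm that evaluates its staff as a whole, which forms one unit with its employees.
A couple can be treated as one agent who holds two roles.
Barter of several indivisible goods, where the core can be empty \citep{kqw}, is covered by treating each transfer of a good as a contract.
Each trader is then a unit, and the mechanism is strategy-proof for everyone.

\subsection{Connection to the Literature}

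The solution concept and both questions studied here come from \citet{doe}.
\citet{sy} study a related one-to-one market in which a committed agent needs a partner's consent to leave.
\citet{pereyra} and \citet{ctt} design strategy-proof reassignment mechanisms for other notions of fairness and efficiency.
That indifferent members of a coalition matter in markets without money goes back to \citet{rp}, in the model of \citet{ss}.

The closest antecedents of Theorem~\ref{thm:exist} are the approximate cores of large games \citep{kw,wooders,kovw}.
From them I take the idea of setting aside a few exceptional players.
Large markets also restore stability under complementarities \citep{ah,ckk}, and small changes in capacities do so with couples \citep{nv}.
For exchange with endowments, \citet{cn} obtain the weak core by adding donors, and \citet{blxz} obtain random allocations in the rejective core of \citet{konovalov}.
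Both papers note that the strong core can be empty.
These results do not rule out blocks with bystanders like the one in Example~\ref{ex:by}, which is the purpose of the rebates.

Several other ingredients are borrowed.
Perturbed budgets are used by \citet{budish} and, with endowments, by \citet{jtn}.
Rationing by charges that no partner collects, with one side of each match unrationed, appears in \citet{gh}.
The use of the Steinitz lemma to find short zero-sum subfamilies follows \citet{ew}.

Computing prices from other agents' reports is a standard route to strategy-proofness \citep{ghw,kovalenkov,hashimoto}.
\citet{ab} develop a general theory of approximate incentives in large markets.
The additional difficulty here is that an agent can leave an agreement only if a whole deal is completed.
The reserve lets the mechanism promise this while keeping feasibility and incentives exact.

\appendix
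\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{pro:one}]
Every unit is a single agent or a pair.
Form a multigraph on the units of the coalition, with an edge for each new contract of $\nu$.
Degrees are at most two, so each component is a path or a cycle.
Call a contract \emph{fresh} if it is in $\nu$ but not in $\mu$.
Both its signatories gain, so by individual rationality of $\mu$ it is new.

Consider a component that contains a gainer and has $j$ fresh contracts.
A gainer either signs a fresh contract or is unmatched in $\nu$, and at most two agents in the component are unmatched.
So it has at most $2j+2$ gainers.
The component is itself a blocking coalition.

Walk once along the component.
At each fresh contract, record the role of the signatory met first.
Form $J=\lfloor j/(R+1)\rfloor$ disjoint runs of $R+1$ consecutive fresh contracts.
Each run contains two contracts with the same record.
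In the stretch of units between these two, the first and last agents hold the two different roles of one form.
Let them sign a contract of that form with each other, and give everyone else in the stretch his contract in $\nu$.
The two end agents have the same portfolios as in $\nu$, so the stretch blocks $\mu$.
Stretches from different runs are disjoint.

The component therefore contains $\max\{1,J\}$ disjoint blocking coalitions.
Its number of gainers is at most
\[
2j+2\le 2(R+1)(J+1)\le4(R+1)\max\{1,J\}.
\]
There are at most $k(\mu)$ disjoint blocking coalitions in total.
Summing over components proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Write $S(\gamma)=\sum_Dy_Da_D(\gamma)$.
On $[-1,3]^\Gamma\times[0,2]^{\mathcal D}$, consider the map
\[
p(\gamma)\mapsto p(\gamma)+d(\gamma)-S(\gamma),\qquad y_D\mapsto y_D+\sigma(D),
\]
with each coordinate truncated to its interval.
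It is continuous, so by Brouwer's theorem it has a fixed point $(p,y)$.
At this point:
\begin{align*}
d(\gamma)>S(\gamma)&\implies p(\gamma)=3, & \sigma(D)>0&\implies y_D=2,\\
d(\gamma)<S(\gamma)&\implies p(\gamma)=-1, & \sigma(D)<0&\implies y_D=0.
\end{align*}

Suppose that $S(\gamma)>d(\gamma)$.
Then $p(\gamma)=-1$, and $\gamma$ appears in some deal $D$ with $y_D>0$.
By \eqref{eq:close}, $\sigma(D)\le-1+\eta/3<0$, so $y_D=0$, a contradiction.
Suppose instead that $d(\gamma)>S(\gamma)$.
Then $p(\gamma)=3$ exceeds every ticket, so $d(\gamma)=0$, again a contradiction.
Hence $S=d$.

Every deal contains some plan $\gamma$, so $y_D\le S(\gamma)=d(\gamma)\le1$.
Therefore $\sigma(D)\le0$ for all $D\in\mathcal D$, with equality if $y_D>0$.
Finally, $d$ lies in the cone in $\mathbb R^\Gamma$ generated by the vectors $a_D$ with $\sigma(D)=0$.
By Carath\'eodory's theorem it is a nonnegative combination of at most $|\Gamma|$ of them.
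Replace $y$ by this combination.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
Let $\gamma_v$ and $\gamma_v'$ be the plans of unit $v$ under $\mu$ and $\nu$.
If $v$ is changed, then $\gamma_v'$ is acceptable by transitivity of consent.
All members weakly prefer it to $\gamma_v$ and one strictly prefers it, so it ranks higher.
Thus $\gamma_v'\in\Gamma$ and, since $v$ is content,
\begin{equation}\label{eq:gap}
p(\gamma_v')\ge p(\gamma_v)+\eta .
\end{equation}
If $v$ is a bystander, then $\gamma_v'=\gamma_v$.
The block is reduced, so $v$ has a neighbor in $T$, and hence $\gamma_v\in\Gamma$.

Let $j(v)$ be the distance, within its cluster, from $v$ to the nearest changed unit.
Define
\[
u(v)=t(v)+\delta^{j(v)}\eta/2>0 .
\]
Let $N(v)$ be the set of neighbors of $v$ in its cluster.
I claim that
\begin{equation}\label{eq:sub}
u(v)\le p(\gamma_v')+\delta\sum_{w\in N(v)}u(w).
\end{equation}
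If $v$ is changed, then \eqref{eq:close} and \eqref{eq:gap} give $u(v)\le p(\gamma_v)+\eta/3+\eta/2\le p(\gamma_v')$, which suffices.
If $v$ is a bystander, then $N(v)$ is the set of all its neighbors in $T$, and one of them has distance $j(v)-1$.
So by \eqref{eq:t},
\[
p(\gamma_v')+\delta\sum_{w\in N(v)}u(w)\;\ge\; p(\gamma_v)+\delta\sum_{w\in N(v)}t(w)+\delta^{j(v)}\eta/2\;=\;u(v).
\]

The tree of $D$ contains the cluster edges and $u$ is positive.
Hence \eqref{eq:sub} remains true when the sum runs over all neighbors of $v$ in that tree.
Subtracting \eqref{eq:t} gives
\[
u(v)-t_D(v)\le\delta\sum_{w\sim v}\big(u(w)-t_D(w)\big).
\]
If $M=\max_v\big(u(v)-t_D(v)\big)$ were positive, this would imply $M\le\delta\Delta M<M$.
Therefore $t_D\ge u>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:hit}]
(a) Suppose that a block by at most $L$ units has no changed unit in $X$, and reduce it.
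Link two of its units if they share a new contract of $\nu$, and take a connected component.
The component is a union of clusters.
The cluster edges are links and form a forest, so they extend to a spanning tree of the component.
This gives a deal in $\mathcal D$.
Its score is positive by Lemma~\ref{lem:pos}, contrary to equilibrium.

(b) Let $s\ge0$ be the largest integer with $s(2h\Delta s+1)^h\le L$.
By maximality, $(s+1)^{h+1}(3h\Delta)^h>L$.
Hence $n/(s+1)=O(n^{1-1/(2h+2)})=O(n^{1-c})$.

Root each tree of $T$.
Repeatedly choose a deepest vertex whose remaining subtree has more than $s$ vertices, put it in a set $Y$, and remove that subtree.
Then $|Y|\le n/(s+1)$, and every component of $T-Y$ has at most $s$ vertices.
It suffices to show that $X\cup Y$ intersects every blocking coalition.

Suppose not, and take a reduced block $(C,\nu)$ that avoids $X\cup Y$.
Each cluster is connected in $T-Y$, so it has at most $s$ units.
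The clusters partition the roles of each new contract of $\nu$, according to which cluster holds them.
Call this partition the contract's \emph{pattern}.
For a cluster $K$, a pattern $\pi$, and a cell $B$ of $\pi$, let $x_K(\pi,B)$ be the number of new contracts with pattern $\pi$ in which $K$ holds the cell $B$.
Fix one cell $B_\pi$ of each pattern, and define $z_K\in\mathbb Z^h$ by
\[
z_K(\pi,B)=x_K(\pi,B)-x_K(\pi,B_\pi).
\]
Then $\sum_Kz_K=0$ and $\|z_K\|_\infty\le\Delta s$.

I use the Steinitz lemma in the form of \citet{steinitz}: for any norm on $\mathbb R^h$, a finite family of vectors of norm at most $M$ with sum zero can be ordered so that every partial sum has norm at most $hM$.
In such an order, the partial sums of the $z_K$ take at most $Q=(2h\Delta s+1)^h$ values.
If there are more than $Q$ clusters, two of the first $Q+1$ partial sums coincide.
In either case there is a nonempty family of at most $Q$ clusters whose vectors sum to zero.

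Within this family, all cells of any given pattern are held equally often.
Regroup the cells into complete contracts, each made of one copy of every cell of a pattern.
Every unit keeps its plan under $\nu$.
Two units of one cluster that shared a new contract still do, because cells are not split.

As in (a), take a connected component of the resulting contracts and extend its cluster edges to a spanning tree.
This is a deal with at most $sQ\le L$ positions.
Its score is positive by Lemma~\ref{lem:pos}, contrary to equilibrium.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sp}]
A batch opens only if the volunteers could fill all its positions, so every deal that is created is completed.
Each unit receives a plan that is acceptable according to its reports.
The match is therefore individually rational and assembled.

Fix the lottery and all reports except that of one lead.
If his unit is in the sample or is left over, it keeps the status quo whatever he reports.

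Suppose that his unit is in the reserve.
His report matters only through whether the unit volunteers.
If it does not, it keeps the status quo.
If it does, it receives either its offer or the status quo.
If the offer is of another type or is unacceptable to another member, his report is irrelevant.
Otherwise, a truthful report makes the unit volunteer exactly when the offer is acceptable to him.
An offer that is acceptable to him is weakly better for him than the status quo, and any other offer is weakly worse.
So truth is optimal.

Suppose that his unit is in a batch.
Whether the batch opens, and which plans are affordable and vacant at his turn, depend only on the lottery and the reports of earlier units.
The plan that his unit takes is always carried out.
Let $A$ be the set of available plans that are acceptable to the other members; it includes the status quo.
Every report leads to a plan in $A$.
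Since he comes first in the unit's ranking, truth gives him his best portfolio among the plans in $A$ that are acceptable to him.
The other plans in $A$ are weakly worse for him than the status quo.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
I may assume that $n$ is large.
Sums over $\gamma$ run over $\Gamma$, and $z^+=\max\{z,0\}$.

\emph{Step 1: demand in a batch.}
Let $f_\theta$ and $f^b_\theta$ be the frequencies of kind $\theta$ in the market and in batch $b$.
The sample and each batch are uniformly random sets of $m$ units.
So $\hat f_\theta$ and $f_\theta^b$ have mean $f_\theta$ and variance at most $1/m$.

Let $c_b(\gamma)$ be the number of units in batch $b$ that demand $\gamma$, given $p$ and their tickets.
This is defined whether or not the batch opens.
Put
\[
e(\gamma)=m\sum_\theta\hat f_\theta d_\theta(\gamma),\qquad \zeta_b=\sum_\gamma|c_b(\gamma)-e(\gamma)| .
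\]
The order of the units determines $p$.
Conditional on the order, $c_b(\gamma)$ is a sum of $m$ independent indicators and has mean $m\sum_\theta f^b_\theta d_\theta(\gamma)$.
Therefore
\[
\E[\zeta_b]\le|\Gamma|\sqrt m+m\sum_\theta\E|f_\theta^b-\hat f_\theta|\le(|\Gamma|+2|\Theta|)\sqrt m .
\]
There are at most $n/m$ batches, so
\begin{equation}\label{eq:zeta}
\E\Big[\sum_b\zeta_b\Big]=O(n^{2/3}).
\end{equation}

Market clearing and $g\le\hat f$ give $q(\gamma)\le md(\gamma)\le e(\gamma)\le m$.
Rounding removes at most $|\Gamma|L$ positions, and the dropped kinds have total sample frequency at most $|\Theta|\alpha$.
Thus $\sum_\gamma\big(e(\gamma)-q(\gamma)\big)\le|\Gamma|L+|\Theta|\alpha m=O(\alpha m)$.
It follows that
\begin{equation}\label{eq:two}
\sum_\gamma\big(q(\gamma)-c_b(\gamma)\big)^+\le\zeta_b,
\qquad
\sum_\gamma\big(c_b(\gamma)-q(\gamma)\big)^+\le\zeta_b+O(\alpha m).
\end{equation}

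\emph{Step 2: all batches open with probability $1-O(\alpha)$.}
Let $\rho=r\alpha/(4|\Gamma|)$, which is of order $n^{7/9}$.
For large $n$, $m\le\rho/2$.
Consider three events.
\begin{enumerate}
\item[(i)] Every kind with $\hat f_\theta\ge\alpha$ has $f_\theta\ge\alpha/2$.
By Chebyshev's inequality this fails with probability $O(1/(m\alpha^2))=O(\alpha)$.
\item[(ii)] For every kind with $f_\theta\ge\alpha/2$ and every $\gamma\in\Gamma$, at least $\rho$ reserve units of kind $\theta$ have offer $\gamma$.
Each such count has mean at least $2\rho$.
It is a sum of indicators with nonpositive covariances, so its variance is at most its mean.
By Chebyshev's inequality the event fails with probability $O(1/\rho)=O(\alpha)$.
\item[(iii)] $\sum_b\zeta_b\le\rho/2$.
By \eqref{eq:zeta} and Markov's inequality this fails with probability $O(n^{2/3-7/9})=O(\alpha)$.
\end{enumerate}

Suppose that all three hold.
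If $q(\gamma)>0$, then $d(\gamma)>0$, so $\gamma$ is acceptable to a kind with $\hat f_\theta\ge\alpha$.
By (i) and (ii), it has at least $\rho$ volunteers.
In an open batch, a plan that still has a vacancy after all units have chosen was obtained by every unit that demanded it.
So by \eqref{eq:two}, batch $b$ uses at most $\zeta_b$ volunteers.
By (iii), at least $\rho/2\ge q(\gamma)$ volunteers for $\gamma$ always remain.
Hence every batch opens.

\emph{Step 3: few units miss their demands.}
Call a unit in an open batch $b$ \emph{diverted} if it demands a plan in $\Gamma$ that has no vacancy at its turn.
List the plans whose positions are all taken by units of the batch as $\gamma_1,\gamma_2,\dots$, in the order in which they fill.
Put those with $q(\gamma)=0$ first.
Let $x_j$ be the number of diverted units that demand $\gamma_j$.

Each position with plan $\gamma_j$ is taken either by a unit that demands it or by a unit diverted from an earlier plan in the list.
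Hence $q(\gamma_j)\le c_b(\gamma_j)-x_j+\sum_{i<j}x_i$, and so
\[
x_j\le\big(c_b(\gamma_j)-q(\gamma_j)\big)^++\sum_{i<j}x_i .
\]
By induction and \eqref{eq:two}, $\sum_jx_j\le2^{|\Gamma|}\big(\zeta_b+O(\alpha m)\big)$.
Summing over batches, the expected number of diverted units is $O(\alpha n)$.

\emph{Step 4: counting.}
The sample, the reserve, and the leftover units number at most $2m+r=O(\alpha n)$.
By Step~2, the expected number of units in batches that do not open is $O(\alpha n)$.
Every other unit is diverted or receives the plan it demands.
Tickets are independent of $p$.
So by \eqref{eq:content}, a unit demands a plan with which it is not content with probability at most $(|\Gamma|+1)/n$.
The expected number of units that are not content is therefore $O(\alpha n)=O(n^{8/9})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:pe}]
Consider the first stage of the PE, with at most one $a$ worker deviating as described.
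A truthful $a$ worker never proposes to his own firm.
He would first have to be rejected by all $\ell$ of the $Z$ firms, and there are only $\ell-1$ other $a$ workers for them to hold.

Every $A$ firm receives a proposal from an $x$ worker, since otherwise $\ell$ such workers would be held by fewer than $\ell$ firms.
From then on she holds an $x$ worker unless her own worker proposes to her.
So no $b$ worker ends the stage at an $A$ firm, and each ends at his own firm.
Hence no $a$ worker ends at a $B$ firm.
All $a$ workers are released, so each truthful one ends at a $Z$ firm and takes no part in the second stage.

A deviating worker $a^*$ must instead end at his own firm $A^*$.
In the second stage he points to a $B$ firm, which points to her own $b$ worker.
That worker points to $A^*$, the only participating $A$ firm, and $A^*$ points to $a^*$.
This cycle is executed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:two}]
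Every unit is a worker and a firm bound by a contract of form $o$.
There are two other worker--firm forms, $x$ and $y$, and every agent must hold exactly one contract.
Each agent is \emph{soft} or \emph{tough}:
\[
\begin{array}{c|c|c}
&\text{soft}&\text{tough}\\\hline\hline
\text{worker}&x\succ y\succ o&x\succ o\succ y\\
\text{firm}&y\succ x\succ o&y\succ o\succ x
\end{array}
\]
Suppose that $\E[k(\mu)]\le\varepsilon n$ in every market with $n$ units.
Make each agent soft or tough independently with equal probability, and take expectations over this draw as well.

On average, $n/4$ units have a tough worker and a soft firm.
Such a unit blocks by itself if it is left at the status quo.
If it is not, individual rationality gives its worker an $x$ contract.
So the expected number of tough workers with $x$ contracts is at least $n/4-\varepsilon n$.

By strategy-proofness, whenever a worker would obtain $x$ by reporting tough, he also obtains $x$ by reporting soft.
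The same bound therefore holds for soft workers.
Thus there are at least $n/2-2\varepsilon n$ contracts of form $x$ in expectation, and by individual rationality all are signed by soft firms.

By the symmetric argument, the expected number of soft firms with $y$ contracts is at least $n/4-\varepsilon n$.
There are $n/2$ soft firms in expectation, so $n/2\ge3n/4-3\varepsilon n$.
Hence $\varepsilon\ge1/12$.
\end{proof}

\end{document}
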